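# The discriminants of Gr(3,9) and Gr(4,8) from a single mirror

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holweck and Oeding related the equations of the dual varieties of Gr(3,9) and Gr(4,8) to the discriminants of $E_8$ and $E_7$. They expressed both equations in fundamental invariants by computer interpolation. We give a proof that can be checked by hand, with closed formulas in the same invariants. Each equation is characterized by its degree and by vanishing on one reflecting hyperplane. On that hyperplane we exhibit a double root of an explicit quintic in the first case, and a singular point of an explicit plane quartic in the second.

## 1. Setting and result

We work over $\mathbb C$. Put $\omega=e^{2\pi i/3}$, and write $\doteq$ for equality up to a nonzero constant.

### 1.1 Classical background

We treat two cases together.

| $\mathfrak g$ | $(k,n)$ | $m$ | $N$ | degrees $d$ |
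|---|---|---|---|---|
| $\mathfrak e_8$ | $(3,9)$ | 3 | 40 | 12, 18, 24, 30 |
| $\mathfrak e_7$ | $(4,8)$ | 2 | 63 | 2, 6, 8, 10, 12, 14, 18 |

The algebra $\mathfrak g$ has a $\mathbb Z/m$-grading with $\mathfrak g_0=\mathfrak{sl}_n$ and $\mathfrak g_1=\bigwedge^k\mathbb C^n$. The Killing form identifies $\mathfrak g_{-1}$ with $\mathfrak g_1^*$. Let $X=\mathrm{Gr}(k,n)\subset\mathbb P\mathfrak g_{-1}$, with dual variety $X^\vee\subset\mathbb P\mathfrak g_1$. Let $\Delta_{\mathfrak g}$ be the equation of the dual of the adjoint variety.

We quote the following background, which also underlies [HO]. None of it concerns $X^\vee$.

**(F1)** [Te, Theorem 2.5]. On a Cartan subalgebra, $\Delta_{\mathfrak g}$ is the product of the roots. Thus $\Delta_{\mathfrak g}(v)\ne0$ exactly when the centralizer of $v$ is a Cartan subalgebra.

**(F2)** [Vi, VE, An]. Let $\mathfrak c=\{\sum z_iv_i\}\subset\mathfrak g_1$ be the subspace described below. Its centralizer is a Cartan subalgebra $\mathfrak h$, and restriction is an isomorphism
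$$\mathbb C[\mathfrak g_1]^{\mathrm{SL}_n}\xrightarrow{\ \sim\ }\mathbb C[\mathfrak c]^W .$$
The finite group $W$ is generated by the unitary reflections of order $m$ in $N$ hyperplanes, the *mirrors*, which it permutes transitively. Its basic invariants have the degrees in the table.

For $\mathfrak e_8$, the $v_i$ are
$$e_{123}+e_{456}+e_{789},\quad e_{147}+e_{258}+e_{369},\quad e_{159}+e_{267}+e_{348},\quad e_{168}+e_{249}+e_{357}.$$
The mirrors are defined by the forms $\sqrt{-3}\,z_i$ and $a+\omega^ib+\omega^jc$, where $(a,b,c)$ is one of
$$(z_2,z_3,z_4),\quad (z_1,z_3,-z_4),\quad (z_1,-z_2,z_4),\quad (z_1,z_2,-z_3).$$
The group $W$ permutes these forms up to sixth roots of unity.

For $\mathfrak e_7$, the $v_i$ are
$$e_{1234}+e_{5678},\quad e_{1357}+e_{6824},\quad e_{1562}+e_{8437},\quad e_{1683}+e_{4752},$$
$$e_{1845}+e_{7263},\quad e_{1476}+e_{2385},\quad e_{1728}+e_{3546}.$$
Here $\mathfrak c=\mathfrak h$ and $W=W(E_7)$. The mirrors are defined by the roots, which up to sign are the forms $2z_i$ and
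$$z_a\pm z_b\pm z_c\pm z_e,\qquad abce\in\{1236,1345,1257,1467,2347,2456,3567\}.$$

In each case, let $h$ be the product of the $N$ forms and $p_d$ the sum of their $d$-th powers. The fundamental invariants, normalized as in [HO], are
$$(f_{12},f_{18},f_{24},f_{30})=\Big(\frac{p_{12}}{756},-\frac{p_{18}}{19656},\frac{p_{24}}{4788},-\frac{p_{30}}{24570}\Big)$$
for $\mathfrak e_8$, and
$$(f_2,f_6,f_8,f_{10},f_{12},f_{14},f_{18})=\Big(\frac{p_2}{36},\frac{p_6}{48},\frac{p_8}{32},\frac{p_{10}}{48},\frac{p_{12}}{48},\frac{p_{14}}{8},\frac{p_{18}}{48}\Big)$$
for $\mathfrak e_7$. They freely generate the invariant ring. Given the degrees, this amounts to saying that none is a polynomial in the earlier ones, which is also visible from the restrictions computed in §§3–4.

### 1.2 The theorem

For $\mathfrak e_8$, put
$$Q(T)=T^5-10f_{12}T^3+20f_{18}T^2+\frac{78165f_{12}^2-1000f_{24}}{2189}\,T+\frac{160f_{30}-90756f_{12}f_{18}}{671}.$$

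For $\mathfrak e_7$, define invariants $A,B,C,D,E,G,H$, of degrees $2,6,8,10,12,14,18$, by the triangular system
$$
\begin{aligned}
f_2={}&A,\\
f_6={}&2A^3-3B,\\
f_8={}&9A^4-66AB-75C,\\
f_{10}={}&22A^5-285A^2B-405AC-105D,\\
f_{12}={}&86A^6-1482A^3B-2305A^2C-1280AD+744B^2-2025E,\\
f_{14}={}&2052A^7-42546A^4B-68908A^3C-59234A^2D+61656AB^2\\
&-138663AE+28644BC-62601G,\\
f_{18}={}&5462A^9-147321A^6B-244515A^5C-304581A^4D+599688A^3B^2\\
&-870393A^3E+852036A^2BC-923565A^2G+69780ABD+384291AC^2\\
&-78672B^3+292572BE+177024CD-502461H.
\end{aligned}\tag{1}
$$
Put
$$F(x,y)=x^3y+y^3-Axy^2+By^2+Cxy+Dx^2+Ey+Gx+H .$$
This is homogeneous of degree 18 if $\deg x=4$ and $\deg y=6$. The leading forms $3x^2y$ and $x^3+3y^2$ of $F_x$ and $F_y$ are coprime. Hence $\mathbb C[A,\dots,H][x,y]/(F_x,F_y)$ is free over $\mathbb C[A,\dots,H]$, with basis $1,x,y,x^2,xy,y^2,xy^2$.

Let $\delta$ be the $7\times7$ determinant of multiplication by $F$ on this module. It is the product of the seven critical values of $F$, counted with multiplicity. So it has degree $7\cdot18=126$, is monic in $H$, and vanishes exactly when the affine curve $F=0$ is singular.

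**Theorem.**

**(a)** In both cases $X^\vee$ is a hypersurface, and its equation satisfies $\Delta_X|_{\mathfrak c}\doteq h^m$. The degrees are 120 and 126, and
$$\Delta_{\mathfrak e_8}|_{\bigwedge^3\mathbb C^9}\doteq\Delta_{\mathrm{Gr}(3,9)}^2,\qquad \Delta_{\mathfrak e_7}|_{\bigwedge^4\mathbb C^8}\doteq\Delta_{\mathrm{Gr}(4,8)}.$$

**(b)** $\Delta_{\mathrm{Gr}(3,9)}\doteq\operatorname{disc}Q$, a linear combination of the 28 monomials of degree 120 in the $f_d$.

**(c)** $\Delta_{\mathrm{Gr}(4,8)}\doteq\delta$.

**(d)** $\Delta_{\mathrm{Gr}(4,8)}$ is a linear combination of 15,942 specified monomials in the $f_d$.

These are the two main theorems of [HO, §5], with the coefficient lists replaced by closed formulas. Since the $f_d$ are algebraically independent, (b) and (c) determine every coefficient. We do not multiply out $\delta$, so we do not recheck the further observation in [HO] that none of the 15,942 coefficients is zero.

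### 1.3 Previous work and what is new

The proof in [HO] uses a theorem on restrictions of dual varieties, Lascoux's degree computation [La], and interpolation with 28 and 15,976 unknowns. The larger system is solved modulo about 100 primes, at about four hours per prime. Rational reconstruction and a certificate follow.

Benedetti and Manivel [BM] proved the product formula in (a) without a computer, for a larger class of gradings. Benedetti, Faenzi and Marchesi [BFM] obtained determinantal equations of sizes 84 and 70 from logarithmic derivations. These formulas are in coordinates on $\mathfrak c$ or $\mathfrak g_1$ rather than in the $f_d$.

The link with quintics and quartics is also known. For the quintic, see Orlik–Solomon [OS] and Rains–Sam [RS]. Up to rescaling, $Q$ appears in the work of Calegari, Chidambaram and Roberts [CCR, §3] on 3-torsion of Jacobians. The quartic is the versal deformation of the $E_7$ singularity; see Brieskorn [Br] and Thorne [Th]. Shioda [Sh] and Katz–Morrison [KM] computed its coefficients in other coordinates.

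What is new is the proof, together with the explicit conversion (1), which I have not seen elsewhere. Part (a) is a short centralizer argument, close in spirit to [BM], and it yields the degrees rather than assuming them. Parts (b) and (c) are proved directly on one mirror, without interpolation, Jacobians of curves or deformation theory. The longest calculation is a recursion on polynomials with at most 23 terms. Part (d) explains the number 15,942.

## 2. Proof of (a)

**Lemma 1.** Suppose a finite linear group permutes a set of hyperplanes transitively and contains a reflection of order $m$ in each. An invariant polynomial that vanishes on one of them is divisible by the $m$-th power of the product of their equations.

*Proof.* The polynomial vanishes on every hyperplane $\ell=0$ of the set. In coordinates diagonalizing the corresponding reflection, it involves $\ell$ only through $\ell^m$. ∎

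**The dual variety is a hypersurface.** Use the chart $(I\mid Z_1\mid\dots\mid Z_{m-1})$ of $X$, with $k\times k$ blocks. The function
$$\sum_i\big((\operatorname{tr}Z_i)^2-\operatorname{tr}Z_i^2\big)$$
is a linear combination of $2\times2$ minors, so it defines a hyperplane section. It is a nondegenerate quadratic form, since $Z=(\operatorname{tr}Z)I$ forces $Z=0$. This section therefore has an isolated singular point.

The variety of pairs (point of $X$, hyperplane tangent there) is irreducible of dimension $\dim\mathbb P\mathfrak g_1-1$. Its map onto $X^\vee$ has a fibre with an isolated point, so $X^\vee$ has the same dimension. The equation $\Delta_X$ is irreducible. It is invariant because $\mathrm{SL}_n$ has no nontrivial characters.

**The equation $\Delta_X$ divides $\Delta_{\mathfrak g}|_{\mathfrak g_1}$.** Suppose the hyperplane $v\in\mathfrak g_1$ is tangent to $X$ at $[w]$. Then $v$ is Killing-orthogonal to $[\mathfrak g_0,w]$, so $[v,w]=0$. The decomposable tensor $w$ is nilpotent in $\mathfrak g$, being an eigenvector of an element of $\mathfrak{sl}_n$ with nonzero eigenvalue. A Cartan subalgebra contains no nonzero nilpotent element. Hence $\Delta_{\mathfrak g}(v)=0$ by (F1).

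**We have $\Delta_{\mathfrak g}|_{\mathfrak c}\doteq h^{m(m-1)}$.** For $\mathfrak e_7$ this is (F1).

For $\mathfrak e_8$, no root vanishes on $\mathfrak c$, because the centralizer of $\mathfrak c$ is $\mathfrak h$. The grading automorphism $\theta$ preserves $\mathfrak h$ and acts on $\mathfrak c$ by $\omega$. The 240 roots therefore fall into sextuples $\pm\theta^j\alpha$ with proportional restrictions. So $\Delta_{\mathfrak g}|_{\mathfrak c}$ is the sixth power of a product of 40 linear forms.

A point of the mirror $z_1=0$ commutes with both $v_1$ and $\operatorname{diag}(1,1,1,-1,-1,-1,0,0,0)$. These two elements do not commute with each other, so $\Delta_{\mathfrak g}$ vanishes on this mirror. It then vanishes on all 40 mirrors, and $\Delta_{\mathfrak g}|_{\mathfrak c}\doteq h^6$.

**Conclusion.** The group $W$ acts on $h$ by a character and is generated by elements of order $m$. Thus $h^m$ is $W$-invariant and extends to an invariant $\Phi$ on $\mathfrak g_1$. By (F2), $\Delta_{\mathfrak g}|_{\mathfrak g_1}\doteq\Phi^{m-1}$.

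The irreducible polynomial $\Delta_X$ therefore divides $\Phi$. Its restriction to $\mathfrak c$ is a nonconstant factor of $h^m$, so it vanishes on a mirror. By Lemma 1 it is divisible by $h^m$. Hence $\Delta_X\doteq\Phi$, which proves (a). ∎

Together with Lemma 1 and (F2), this gives the test used in the next two sections.

**Corollary 2.** A nonzero homogeneous invariant of degree $mN$ that vanishes on one mirror is a constant multiple of $\Delta_X$.

## 3. Proof of (b)

On the plane $z_1=z_2=0$, the binomial theorem gives
$$p_d=\big((-3)^{d/2}+9\big)(z_3^d+z_4^d)+18\sum_{j=0}^{d/6}\binom d{6j}z_3^{6j}z_4^{d-6j}.$$
With $s=z_3^6+z_4^6$ and $t=z_3^3z_4^3$, this reads
$$
\begin{aligned}
f_{12}&=s^2+20t^2,& f_{24}&=111s^4+62s^2t^2+9376t^4,\\
f_{18}&=s^3-20st^2,& f_{30}&=584s^5-3355s^3t^2-59140st^4.
\end{aligned}
$$
The last two coefficients of $Q$ become $-5(3s^2+20t^2)(s^2-100t^2)$ and $4s(s^2-100t^2)^2$. So on this plane
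$$Q(T)=(T+4s)(T-s+10t)^2(T-s-10t)^2.\tag{2}$$

Now work on the mirror $z_1=0$. The reflections in the twelve mirrors whose equations do not involve $z_1$ generate the Hessian group $W'\subset W$. Classically [Ma], $W'$ permutes these twelve mirrors transitively and fixes the sextic
$$\psi=z_2^6+z_3^6+z_4^6-10(z_2^3z_3^3+z_2^3z_4^3+z_3^3z_4^3).$$
Indeed, $-18\psi$ is the sum of the sixth powers of the twelve forms.

On $z_1=0$, the polynomials $Q(\psi)$ and $Q'(\psi)$ are $W'$-invariants of degrees 30 and 24. Where also $z_2=0$ we have $\psi=s-10t$, so both vanish there by (2). By Lemma 1, both are divisible by a polynomial of degree $3\cdot12=36$. Hence both are zero.

Thus $\operatorname{disc}Q$ vanishes on the mirror $z_1=0$. It has degree $20\cdot6=120$. It is nonzero because the four nonconstant coefficients of $Q$ are algebraically independent. Corollary 2 proves (b). ∎

## 4. Proof of (c)

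By Corollary 2, it suffices to find a singular point of $F=0$ when $z_7=0$. We first write down a singular quartic, and then show that its coefficients satisfy (1).

### Step 1. A singular quartic

Put
$$(a_1,\dots,a_6)=(z_1+z_3,\ z_1-z_3,\ z_2+z_6,\ z_2-z_6,\ z_5+z_4,\ z_5-z_4).$$
Up to sign, the roots are $2z_7$, the 30 forms $a_i\pm a_j$, and the 32 forms $z_7+\frac12\sum\pm a_i$ with an even number of minus signs.

On $z_7=0$, every invariant lies in the ring of $W(D_6)$-invariants
$$R=\mathbb C[\varepsilon_1,\dots,\varepsilon_5,\eta].$$
Here $\varepsilon_j$ is the $j$-th elementary symmetric function of the $a_i^2$, and $\eta=a_1\cdots a_6$.

Until the end of Step 3, the letters $A,\dots,H$ denote the following elements of $R$. First define $A,\xi,B,C,D$ by
$$
\begin{gathered}
\varepsilon_1=2A,\qquad \varepsilon_2=A^2+6\xi,\qquad \varepsilon_3=4B+2A\xi+10\eta,\\
\varepsilon_4=-4C-3\xi^2+6A\eta,\qquad \varepsilon_5=4D+6\xi\eta.
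\end{gathered}\tag{3}
$$
Then $R=\mathbb C[A,B,C,D,\xi,\eta]$, with $\deg\xi=4$ and $\deg\eta=6$. Next define $G,E,H$ by
$$F_x(\xi,\eta)=F_y(\xi,\eta)=F(\xi,\eta)=0.\tag{4}$$
The motivation for (3) is that it makes the $a_i^2$ the slopes of the six tangents drawn from the singular point $(\xi,\eta)$. We do not need this fact.

### Step 2. Each $f_d$ is a polynomial in $A,\dots,H$

Let $f\in R$ be the restriction of some $f_d$. Let $\sigma_j$ be the elementary symmetric functions of the $a_i$, and put $\partial=\sum\partial/\partial a_i$.

On the subspace $L=\{z_7=\sigma_1=0\}$, both roots $\frac12\sigma_1\pm z_7$ vanish. By reflection symmetry, $f_d$ has zero derivative there along both coroots. Their sum is a nonzero multiple of $\partial$. Hence
$$\partial f=0\quad\text{on }L.\tag{5}$$

We rewrite this in the coordinates (3). We have $\partial\sigma_j=(7-j)\sigma_{j-1}$ and
$$\varepsilon_j=\sigma_j^2-2\sigma_{j-1}\sigma_{j+1}+2\sigma_{j-2}\sigma_{j+2}-\cdots .$$
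On $L$ it follows that $A=-\sigma_2$, $3\xi=\sigma_4$ and $\eta=\sigma_6$, and that $\partial$ sends $\varepsilon_1,\dots,\varepsilon_5,\eta$ to
$$0,\quad -6\sigma_3,\quad 2\sigma_2\sigma_3+10\sigma_5,\quad 2\sigma_3\sigma_4-6\sigma_2\sigma_5,\quad 2\sigma_4\sigma_5-6\sigma_3\sigma_6,\quad \sigma_5 .$$
By (3), the operator $-\sigma_3\partial_\xi+\sigma_5\partial_\eta$ gives the same values. So (5) says that $-\sigma_3f_\xi+\sigma_5f_\eta=0$ on $L$.

The Hessian of $F$ at $(\xi,\eta)$ is
$$M=\begin{pmatrix}6\xi\eta+2D&3\xi^2-2A\eta+C\\ 3\xi^2-2A\eta+C&6\eta-2A\xi+2B\end{pmatrix},$$
and (3) gives
$$M|_L=\frac12\begin{pmatrix}\sigma_5^2&\sigma_3\sigma_5\\ \sigma_3\sigma_5&\sigma_3^2\end{pmatrix}.$$
The three entries of $M$, together with $A,\xi,\eta$, freely generate $R$. Since $\sigma_2,\dots,\sigma_6$ take arbitrary values on $L$, the image of $L$ is the whole irreducible quadric $\det M=0$.

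On $L$, both rows of $\operatorname{adj}M$ are multiples of $(-\sigma_3,\sigma_5)$. Thus $\operatorname{adj}(M)(f_\xi,f_\eta)^{\mathsf T}$ is divisible by $\det M$. In other words, $M^{-1}(f_\xi,f_\eta)^{\mathsf T}$ has entries in $R$.

Let $\mathrm d$ be the differential in $\xi,\eta$, with $A,B,C,D$ held constant. Differentiating (4) gives
$$\begin{pmatrix}\mathrm dG\\ \mathrm dE\end{pmatrix}=-M\begin{pmatrix}\mathrm d\xi\\ \mathrm d\eta\end{pmatrix},\qquad \mathrm dH=-\xi\,\mathrm dG-\eta\,\mathrm dE.$$
Therefore $\mathrm df=U\,\mathrm dG+V\,\mathrm dE$ with $U,V\in R$. Since $\deg f\le18$, we have $\deg U\le4$ and $\deg V\le6$. So
$$U=U_0+\lambda\xi,\qquad V=V_0+\lambda'\eta+\nu\xi,$$
with all five coefficients in $\mathbb C[A,B,C,D]$.

The identity $\mathrm d\mathrm df=0$ now reads $(\lambda'-\lambda)M_{12}=\nu M_{22}$. Comparing coefficients of $\xi^2$ gives $\lambda'=\lambda$, and then $\nu=0$. Hence $\mathrm df=\mathrm d(U_0G+V_0E-\lambda H)$. That is,
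$$f=P_0+U_0G+V_0E-\lambda H,\qquad P_0\in\mathbb C[A,B,C,D].\tag{6}$$

### Step 3. Reading off the coefficients

Set $a_6=0$. Then $\eta=0$, and (4) gives
$$E=-\xi^3-C\xi,\qquad G=-2D\xi,\qquad H=D\xi^2.$$
For degree reasons, $U_0,V_0,\lambda$ involve only $A$ and $B$. So in the expansion of $f$ in $A,B,C,D,\xi$, the part free of $\xi$ is $P_0$. The coefficients of $\xi^3$, $D\xi$ and $D\xi^2$ are $-V_0$, $-2U_0$ and $-\lambda$.

To obtain this expansion, put $q_j=\sum a_i^{2j}$, with $q_0=6$. Newton's identities give the $q_j$ from (3). Let $\mu_r$ be the mean of $(\frac12\sum_{i\le5}\pm a_i)^{2r}$ over all 32 choices of sign. The binomial theorem, applied to the list of roots, gives
$$p_{2r}=\sum_{j=0}^r\binom{2r}{2j}q_jq_{r-j}-2^{2r-1}q_r+32\mu_r.\tag{7}$$
Logarithmic differentiation of $\sum\mu_rt^{2r}/(2r)!=\prod\cosh(ta_i/2)$ gives
$$\mu_0=1,\qquad \mu_r=\sum_{j=1}^r\binom{2r-1}{2j-1}\kappa_jq_j\mu_{r-j}.\tag{8}$$
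Here $\log\cosh(t/2)=\sum\kappa_jt^{2j}/(2j)!$, so
$$32(\kappa_1,\dots,\kappa_9)=(8,\,-4,\,8,\,-34,\,248,\,-2764,\,43688,\,-929569,\,25618328).$$

The first values are
$$q_1=2A,\qquad q_2=2A^2-12\xi,\qquad q_3=2A^3-30A\xi+12B,$$
$$\mu_1=\tfrac12A,\qquad \mu_2=\tfrac12A^2+\tfrac32\xi,\qquad \mu_3=\tfrac12A^3+\tfrac{15}4A\xi+3B.$$
They give $p_2=36A$ and
$$p_6=30q_1q_2-20q_3+32\mu_3=48(2A^3-3B).$$
Continuing (7) and (8) through $r=9$, and reading off (6) as described, gives the seven lines of (1). Every polynomial in this calculation has at most 23 terms, the number of partitions of 9 into parts at most 5.

The system (1) is triangular with nonzero diagonal. So the elements $A,\dots,H$ of $R$ are the restrictions of the invariants with those names in §1.2. By (4), $\delta$ vanishes on $z_7=0$. It is a nonzero invariant of degree 126, so Corollary 2 proves (c). ∎

## 5. Proof of (d)

The number of monomials of degree 126 in the $f_d$ is the coefficient of $t^{63}$ in $\prod_{i\in\{1,3,4,5,6,7,9\}}(1-t^i)^{-1}$, namely 15,976. We show that 34 of them do not occur in $\delta$.

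We use one elementary fact. A nondegenerate critical point persists under a small change of $F$. To first order, its critical value changes by the value of the perturbation at that point.

**Three nodes on $y=0$.** Suppose $A=B=D=G=H=0$ and $x^3+Cx+E$ has simple roots $x_1,x_2,x_3$. Then the curve has nodes at the points $(x_i,0)$. To first order in those five variables, the corresponding critical values are $Dx_i^2+Gx_i+H$.

Thus $\delta$ has order at least 3 in the five variables, and its cubic part is a function of $C,E$ times $\prod_i(Dx_i^2+Gx_i+H)$. This product has no term $GH^2$, because $\sum x_i=0$.

By degrees modulo 4, the five variables lie in the ideal $(f_2,f_6,f_{10},f_{14},f_{18})$. This excludes the monomials
$$f_d\,f_8^if_{12}^j,\qquad d=2,6,10,14,18,$$
of which there are $5+6+5+5+5=26$.

When $f_2=f_6=f_{10}=0$, we have $A=B=D=0$, and $C,E,G,H$ are constant multiples of $f_8,f_{12},f_{14},f_{18}$. So the three monomials $f_{14}f_{18}^2f_8^if_{12}^j$ are excluded too.

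**One node on $x=0$.** If the curve has a node on $x=0$, then $\delta=\partial\delta/\partial G=0$, since $\partial F/\partial G=x$. We apply this twice.

First let $f_2=f_8=0$, so that $A=C=0$, $D\doteq f_{10}$ and $G\doteq f_{14}$. Put
$$\rho=\operatorname{disc}(y^3+By^2+Ey+H).$$
This is an irreducible polynomial of degree 36 in $f_6,f_{12},f_{18}$. At a general point of $G=\rho=0$ there is a node on $x=0$. Hence $\rho$ divides the coefficient of every $f_{10}^i$ and every $f_{10}^if_{14}$.

The coefficients of $f_{10}^{12}$ and $f_{10}^{10}f_{14}$ have degrees 6 and 12, so they vanish. That of $f_{10}^7f_{14}$ has degree 42, so it is a multiple of $f_6\rho$. This excludes four monomials:
$$f_6f_{10}^{12},\qquad f_6^2f_{10}^{10}f_{14},\qquad f_{10}^{10}f_{12}f_{14},\qquad f_{10}^7f_{12}^2f_{14}f_{18}.$$
It also shows that $D^{10}EG$ does not occur in $\delta$.

Second, at a general point of $C=E=G=H=0$ there is a node at the origin. So $AD^{11}G$ does not occur in $\delta$. By (1), only $AD^{11}G$ and $D^{10}EG$ can contribute to $f_2f_{10}^{11}f_{14}$, so this monomial is excluded as well.

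We have excluded $26+3+4+1=34$ distinct monomials, leaving 15,942. ∎

## 6. Checks and a remark

Nothing in this section is needed for the proof.

**A check on (1).** The point $a=(1,1,1,1,1,-1)$ lies outside the slice $a_6=0$ used in Step 3. There $p_d=27\cdot2^d$, while (3) and (4) give
$$(A,B,C,D,E,G,H)=(3,6,-9,3,11,-9,7).$$
Both sides of (1) equal $3,\ 36,\ 216,\ 576,\ 2304,\ 55296,\ 147456$. Every coefficient of (1) enters this check.

**The printed coefficients of [HO].** Their equation for Gr(3,9) is $\operatorname{disc}Q$ divided by its $f_{12}^{10}$-coefficient, $16\cdot78165^3\cdot93760^2/2189^5$. For example, the coefficient of $f_{24}^5$ becomes
$$-\frac{256\cdot1000^5}{16\cdot78165^3\cdot93760^2}=-\frac{1250000000}{327991224631970313},$$
as printed there.

Their equation for Gr(4,8) is $-3^{15}\delta$. Since $502461=9\cdot55829$, its $f_{18}^7$-coefficient is $3/55829^7$, the printed value. At $f_2=1$, with the other $f_d$ zero, the product of the critical values is approximately $4.1178\cdot10^{-13}$. This gives $-5.9086\cdot10^{-6}$ for the coefficient of $f_2^{63}$, again in agreement.

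**The restriction theorem of [HO, §2].** We did not use this theorem, but it too has a short proof. Let $\pi$ be a projection of a vector space onto a summand $S$. Suppose that for each smooth point $y$ of $Y\subset\mathbb PS$ there is a smooth point $x$ of a variety $X$ with $\pi(\widehat T_xX)\subset\widehat T_yY$.

If $\ell\in S^*$ kills $\widehat T_yY$, then $\ell\circ\pi$ kills $\widehat T_xX$. Taking closures gives $Y^\vee\subset X^\vee\cap\mathbb PS^*$.

Now suppose both duals are hypersurfaces and $X^\vee$ has multiplicity $e$ at general points of $Y^\vee$. Restriction to a subspace cannot lower an order of vanishing. So $\Delta_X|_{S^*}$ vanishes to order at least $e$ along $Y^\vee$, which means that $\Delta_Y^e$ divides it.

## References

- [An] L. V. Antonyan, *Classification of four-vectors of an eight-dimensional space*, Trudy Sem. Vektor. Tenzor. Anal. 20 (1981). Translation: arXiv:2205.09741.
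- [BFM] V. Benedetti, D. Faenzi, S. Marchesi, *Derivations tangent to polar discriminants*, arXiv:2611.12413.
- [BM] V. Benedetti, L. Manivel, *Discriminants of theta-representations*, arXiv:2204.02020.
- [Br] E. Brieskorn, *Singular elements of semi-simple algebraic groups*, Actes du Congrès International des Mathématiciens (Nice, 1970), vol. 2, 279–284.
- [CCR] F. Calegari, S. Chidambaram, D. P. Roberts, *Abelian surfaces with fixed 3-torsion*, arXiv:2003.00604.
- [HO] F. Holweck, L. Oeding, *Hyperdeterminants from the $E_8$ discriminant*, arXiv:1810.05857.
- [KM] S. Katz, D. R. Morrison, *Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups*, J. Algebraic Geom. 1 (1992); arXiv:alg-geom/9202002.
- [La] A. Lascoux, *Degree of the dual of a Grassmann variety*, Comm. Algebra 9 (1981).
- [Ma] H. Maschke, *Aufstellung des vollen Formensystems einer quaternären Gruppe von 51840 linearen Substitutionen*, Math. Ann. 33 (1889).
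- [OS] P. Orlik, L. Solomon, *Discriminants in the invariant theory of reflection groups*, Nagoya Math. J. 109 (1988).
- [RS] E. M. Rains, S. V Sam, *Invariant theory of $\bigwedge^3(9)$ and genus 2 curves*, arXiv:1702.04840.
- [Sh] T. Shioda, *Construction of elliptic curves with high rank via the invariants of the Weyl groups*, J. Math. Soc. Japan 43 (1991).
- [Te] E. Tevelev, *Projectively dual varieties*, arXiv:math/0112028.
- [Th] J. A. Thorne, *Vinberg's representations and arithmetic invariant theory*, Algebra Number Theory 7 (2013).
- [VE] E. B. Vinberg, A. G. Elashvili, *A classification of the trivectors of nine-dimensional space*, Trudy Sem. Vektor. Tenzor. Anal. 18 (1978).
- [Vi] E. B. Vinberg, *The Weyl group of a graded Lie algebra*, Math. USSR-Izv. 10 (1976).
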